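# Edge estimation in inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecewise constant function $f$ on $[0,1]^d$ is to be estimated from $n$ noisy values of $\phi*f$, where $\phi$ is a known kernel, for instance the Gauss kernel. The jumps of $f$ lie on an unknown algebraic hypersurface of degree $D$. The hypersurface may be singular, and the pieces of $f$ may be arbitrarily small, thin or close to each other. We prove that penalized least squares converges in $L_1$ at a polynomial rate, uniformly over this class, with an exponent of the optimal order $1/D$. If the hypersurface consists of $D$ hyperplanes, the minimax rate for smooth kernels is $n^{-1/(4D)+o(1)}$ in every dimension. In general it lies between $n^{-1/(4D)}$ and $n^{-1/(2d(2D+1))+o(1)}$. At every fixed $f$, the same estimator finds $D$ and recovers the equation of the edges at rate $n^{-1/2+o(1)}$. The results rest on a new inequality, which bounds the values of a piecewise constant function by finitely many of its moments. It is proved by writing these values as linking numbers in $\mathbb C^d$.

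## 1. Introduction

Consider the observations

$$Y_i=(\Phi f)(x_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

where $\Phi f=\phi*f$ and $f$ is a piecewise constant function on $\Omega=[0,1]^d$, extended by zero. We think of $f$ as an image and of $\phi$ as a blur. If $\phi$ is Gaussian, only logarithmic rates are possible over the usual smoothness classes. Boysen and Munk (2008) found that a step function on the line can nevertheless be estimated at rate $n^{-1/2}$, whatever the decay of $\widehat\phi$. They proposed this as an explanation of why deconvolution often works in practice. Frick, Hohage and Munk (2014) extended the theory to piecewise parametric functions of one variable.

Two questions remain. The first concerns images, whose jumps form curves or surfaces that can cross, touch and have cusps. The second concerns resolution. The rate $n^{-1/2}$ holds for a fixed function, whose jumps are eventually far apart compared with the estimation error. It does not say what can be guaranteed when edges nearly coincide.

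This paper treats both questions together. We assume only that the jumps of $f$ lie in the zero set of a polynomial of degree $D$. This covers polyhedral partitions, superpositions of ellipsoids, and all other piecewise constant functions with semialgebraic pieces. For smooth kernels the minimax $L_1$ risk $\mathcal R_n$ turns out to satisfy

$$\mathcal R_n=n^{-\frac1{4D}+o(1)}\quad\text{for flat edges},\qquad c\,n^{-\frac1{4D}}\le\mathcal R_n\le n^{-\frac1{2d(2D+1)}+o(1)}\quad\text{for curved edges}.$$

The exponent for flat edges depends neither on the kernel nor on the dimension. For curved edges in dimension $d\ge2$ we determine its order in $D$, but not its exact value.

Earlier statistical work on blurred edges has taken other directions. Neumann (1997) and Goldenshluger, Tsybakov and Zeevi (2006) locate a single jump on the line. Goldenshluger and Zeevi (2006) estimate convex boundaries when $\widehat\phi$ decays polynomially. Brunel, Klusowski and Yang (2021) obtain logarithmic rates for convex supports under Gaussian noise. Sarkar and Baichoo (2026) obtain the rate $n^{-1/2}$ for a junction of well separated rays under an unknown blur. Uniform rates without separation are known for point sources; see Heinrich and Kahn (2018), Wu and Yang (2020), Batenkov, Goldman and Yomdin (2021) and Hundrieser et al. (2025). The contrast between pointwise and uniform rates found below is the one that Heinrich and Kahn established for finite mixtures.

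The closest geometric results concern recovery from exact data. Gravin et al. (2012) reconstruct a convex polytope from its moments. Lasserre and Putinar (2015) recover the equation of an algebraic boundary from moments of order three times its degree. Ongie and Jacob (2016) recover planar images with disjoint trigonometric edges from finitely many Fourier coefficients. These results do not give stability that is uniform as the edges degenerate, and we know of no earlier uniform rate for our classes when $d\geq2$.

On the line, stability follows by integrating the difference of two step functions against a polynomial with the same signs. In higher dimensions such a polynomial need not exist. We replace it by a cycle in $\mathbb C^d$ which links the edges and stays away from their complexification. The linking number is then computed with the weighted integral formulas of Berndtsson and Andersson (1982), in the algebraic form given by Andersson (2003).

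Section 2 contains the assumptions and the stability inequality, and Section 3 the statistical results. The upper bounds are derived from the inequality in Section 4. The inequality itself is proved in Section 5, and the lower bound in Section 6.

## 2. Model assumptions and notation

### 2.1. Notation

For a polynomial $p$, let $\|p\|$ be the largest modulus of its coefficients and $Z(p)$ its zero set in $\mathbb R^d$. Put $F(x)=\prod_{i=1}^dx_i(1-x_i)$. Functions that agree almost everywhere are identified.

Let $T_D$ be the class of functions $f:\mathbb R^d\to[-1,1]$ which vanish outside $\Omega$ and are constant on each connected component of $(0,1)^d\setminus Z(p)$, for some real polynomial $p\ne0$ of degree at most $D$. Let $T_D^*$ be the subclass for which $p$ can be taken to be a product of real affine functions. For $d=1$, both classes consist of the step functions with at most $D$ jumps in $(0,1)$.

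The *edge set* $\mathcal J(f)$ consists of the points of $(0,1)^d$ that have no neighbourhood on which $f$ is constant. Let $p_f$ be a real polynomial of least degree that vanishes on $\mathcal J(f)$, with $\|p_f\|=1$. Its degree $D(f)$ is the least $D$ with $f\in T_D$.

Every polynomial $q$ that vanishes on $\mathcal J(f)$ is a multiple of $p_f$. Indeed, if $r=\gcd(q,p_f)$, then $\mathcal J(f)\setminus Z(r)$ has dimension at most $d-2$ and cannot separate two values of $f$. Hence $\mathcal J(f)\subset Z(r)$, and $\deg r=D(f)$. In particular, $p_f$ is unique up to sign, and $f\in T^*_D$ implies $f\in T^*_{D(f)}$.

For a real polynomial $P\neq0$, let $V(P)$ be the linear space of real functions which vanish outside $\Omega$ and are constant on each component of $\mathbb R^d\setminus Z(P)$. Thus $f\in V(p_fF)$. Given $\kappa\ge0$, write

$$M_K(g)=\max_{|\alpha|\le K}\Big|\int g(x)\,x^\alpha e^{-\kappa|x|^2}dx\Big|.$$

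Finally, $\|y\|_n^2=n^{-1}\sum_i y_i^2$, and functions are evaluated at the design points when this norm is applied to them. The letters $c,C$ denote positive constants which may change from line to line.

### 2.2. Assumptions

**Assumption A.** *The errors are independent and identically distributed, are independent of the design, and satisfy $\mathbb Ee^{t\varepsilon_1}\le e^{\sigma^2t^2/2}$ for all real $t$.*

**Assumption B.** *The design points are independent with density $h$ on $\mathbb R^d$, the kernel $\phi$ is bounded and integrable, and one of the following conditions holds.*

*(B1) $\widehat\phi$ is infinitely differentiable and nonzero on some open ball, and $h(x)\ge c(1+|x|)^{-b}$ on $\Omega+\operatorname{supp}\phi$ for some $b\ge0$.*

*(B2) $\phi(x)=ce^{-\kappa|x|^2}$ with $\kappa>0$, and $h$ is bounded away from zero on some open ball.*

Under (B1) we put $\kappa=0$. The condition on $\widehat\phi$ in (B1) holds for every nonzero kernel with compact support, for the Laplace and Cauchy kernels, and for band-limited kernels such as the Airy pattern. Under (B2) the observation window may be arbitrarily small. We write $\|u\|_h^2=\int u^2h$.

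### 2.3. Stable identifiability

The next theorem is the core of the paper. It makes no assumption on the singularities of $P$.

**Theorem 2.1.** *Fix $d,m\geq1$ and $\kappa\ge0$. There are $K$ and $C$ such that the following holds for every real polynomial $P$ of degree at most $m$, every $g\in V(P)$ and every $x_0\in\Omega\setminus Z(P)$.*

*(i) If $\|P\|\le1$, then*

$$|g(x_0)|\le C\,|P(x_0)|^{-d}\,M_K(g).$$

*(ii) If $P=\ell_1\cdots\ell_m$ with real affine functions satisfying $\|\ell_j\|\le1$, then*

$$|g(x_0)|\le C\,\frac{\log\big(2+|\ell_m(x_0)|^{-1}\big)}{|\ell_1(x_0)\cdots\ell_{m-1}(x_0)|}\,M_K(g).$$

**Corollary 2.2.** *Let $D\ge1$ and $\theta>0$. There are $K$ and $C$ such that*

$$\|f-f'\|_1\le C\,M_K(f-f')^\theta$$

*for all $f,f'\in T_D^*$ if $\theta<1/(2D)$, and for all $f,f'\in T_D$ if $\theta<1/(d(2D+1))$.*

The example in Section 6 shows that no exponent larger than $1/(2D)$ is possible in either class.

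## 3. Estimate and asymptotic results

**Estimate.** Fix any upper bound $\bar D\geq1$ for the degree, and let $\mathcal T$ be $T_{\bar D}$ or $T^*_{\bar D}$. With $\lambda_n=(\log n)^2/n$, let $\hat f_n\in\mathcal T$ be any measurable solution of

$$\|Y-\Phi\hat f_n\|_n^2+\lambda_nD(\hat f_n)\le\inf_{f'\in\mathcal T}\big\{\|Y-\Phi f'\|_n^2+\lambda_nD(f')\big\}+n^{-1}.\tag{2}$$

This is the penalized estimator of Boysen and Munk, with the number of jumps replaced by the degree of the edge set.

**Asymptotic results.** The first result is uniform in $f$.

**Theorem 3.1.** *Let Assumptions A and B hold, and let $1\le D\le\bar D$.*

*(i) If $\mathcal T=T^*_{\bar D}$, then for every $a<1/(4D)$,*

$$\sup_{f\in T_D^*}\mathbb E_f\|\hat f_n-f\|_1=O(n^{-a}).$$

*(ii) If $\mathcal T=T_{\bar D}$, then for every $a<1/(2d(2D+1))$,*

$$\sup_{f\in T_D}\mathbb E_f\|\hat f_n-f\|_1=O(n^{-a}).$$

At a fixed image the estimator does much better, even if the edges are singular.

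**Theorem 3.2.** *Let Assumptions A and B hold, and fix $f\in\mathcal T$ and $a<1/2$. There is $C$ such that, with probability tending to one,*

$$D(\hat f_n)=D(f),\qquad\min_\pm\|p_{\hat f_n}\pm p_f\|\le n^{-a},$$

$$\|\hat f_n-f\|_1\le C\big(n^{-a}+\operatorname{vol}\{x\in\Omega:|p_f(x)|\le n^{-a}\}\big).$$

If the gradient of $p_f$ does not vanish on $Z(p_f)\cap\Omega$, the last bound is $O(n^{-a})$.

The third result shows that Theorem 3.1(i) has the best possible exponent, and that the exponent in Theorem 3.1(ii) has the best possible order in $D$.

**Theorem 3.3.** *Let $D\geq1$. Suppose that the errors are independent $N(0,\sigma^2)$ variables with $\sigma>0$, and that $\phi$ is integrable and has bounded continuous derivatives up to order $2D-1$. There is $c>0$ such that*

$$\inf_{\tilde f}\sup_{f\in T^*_D}\mathbb E_f\|\tilde f-f\|_1\ge c\,n^{-1/(4D)}$$

*for every $n$ and every design, including those in which $x_i$ depends on $Y_1,\dots,Y_{i-1}$.*

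**Remarks and extensions**

**Remark 1** *(Pointwise and uniform rates).* Already for $d=1$, the rate $n^{-1/2}$ is not attainable uniformly over step functions with $D$ jumps. The least favourable functions have their jumps at distances of order $n^{-1/(4D)}$. For flat edges, sequential sampling does not change this exponent.

**Remark 2** *(Polynomial pieces).* Theorem 2.1(i) extends to functions that are polynomials of degree at most $r$ on each piece, with $d+r$ in place of the exponent $d$. The modification is given at the end of Section 5.3.

**Remark 3** *(What is not proved).* The exact exponent for curved edges in dimension $d\ge2$ remains open. The constant in Theorem 2.1(i) is not explicit, and we make no claim that (2) can be computed efficiently.

## 4. Proof of Theorems 3.1 and 3.2

### 4.1. Some technical lemmata

We use the Remez inequality of Brudnyi and Ganzburg (1973). If $\deg p\le D$ and $\|p\|=1$, then

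$$\operatorname{vol}\{x\in\Omega:|p(x)|\le t\}\le Ct^{1/D},\qquad t>0,\tag{3}$$

where $C$ depends only on $d$ and $D$. Hence $\int_\Omega|p|^{-s}$ is bounded uniformly in $p$ for each $0<s<1/D$. Also, $\int_\Omega F^{-s}<\infty$ for $s<1$.

*Proof of Corollary 2.2.* The function $g=f-f'$ lies in $V(p_fp_{f'}F)$, and $\|g\|_1\le2\int|g|^\theta$. By Theorem 2.1(i),

$$\int|g|^\theta\le CM_K(g)^\theta\int_\Omega|p_fp_{f'}F|^{-d\theta}.$$

Apply Hölder's inequality with exponents $(2D+1)/D$, $(2D+1)/D$ and $2D+1$. The integral is uniformly bounded if $d\theta(2D+1)<1$.

In the flat case, $p_fp_{f'}$ is a multiple of $\ell_1\cdots\ell_{2D}$ with $\|\ell_j\|=1$, where some factors may be constant. Apply Theorem 2.1(ii) to $F\ell_1\cdots\ell_{2D}$, with $\ell_{2D}$ as the last factor. This gives

$$\int|g|^\theta\le CM_K(g)^\theta\int_\Omega\log^\theta\big(2+|\ell_{2D}|^{-1}\big)\,F^{-\theta}\prod_{j<2D}|\ell_j|^{-\theta}.$$

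The logarithmic factor is uniformly bounded in every $L_s(\Omega)$ with $s<\infty$. Each of the other $2D$ factors is uniformly bounded in $L_s(\Omega)$ for $s<1/\theta$. Hölder's inequality applies because $1/\theta>2D$. □

The next lemma shows that blurring hardly affects finitely many moments.

**Lemma 4.1.** *Let Assumption B hold. For every $K$ and $0<\gamma<1$ there is $C$ such that $M_K(g)\le C\|\Phi g\|_h^\gamma$ for all measurable $g$ supported in $\Omega$ with $|g|\le2$.*

*Proof.* Put $\epsilon=\|\Phi g\|_h$. We may assume $\epsilon<1/2$. Define $E=\widehat g$ under (B1), and

$$E(\xi)=\int g(x)e^{-\kappa|x|^2}e^{2\kappa\xi\cdot x}dx=c^{-1}e^{\kappa|\xi|^2}(\Phi g)(\xi)$$

under (B2). In both cases there are a ball $B\subset\mathbb R^d$ and an integer $k$ such that

$$\Big|\int E\psi\Big|\le C\epsilon\,\|\psi\|_{C^k}\qquad\text{for all }\psi\in C_c^\infty(B).\tag{4}$$

Under (B2) this is the Cauchy–Schwarz inequality. Under (B1), choose $B$ so that $1/\widehat\phi$ is smooth near its closure. Then $\int E\psi=\int\Phi g\cdot(\psi/\widehat\phi)^\wedge$, and (4) follows from the Cauchy–Schwarz and Plancherel theorems with $k\ge b/2$.

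The Taylor coefficients of $E$ at zero are nonzero constant multiples of the moments in $M_K(g)$. The Taylor polynomial $E_N$ of degree $N$ satisfies $|E-E_N|\le C^N/N!$ on $B$. Fix a nonnegative $\psi_0\in C_c^\infty(B)$, not identically zero. Expansion in Legendre polynomials on a cube where $\psi_0>0$ gives $\|E_N\|^2\le C^N\int\psi_0|E_N|^2$. Taking $\psi=\psi_0\overline{E_N}$ in (4), we obtain

$$\|E_N\|\le C^N(\epsilon+1/N!).$$

If $\epsilon=0$, let $N\to\infty$. Otherwise take the least $N\ge K$ with $N!\ge1/\epsilon$. Then $N=o(\log(1/\epsilon))$ as $\epsilon\to0$, which proves the lemma. □

### 4.2. Entropy and the basic inequality

**Lemma 4.2.** *Under Assumptions A and B, for every $f\in\mathcal T$ and all large $n$, the event*

$$D(\hat f_n)\le D(f),\qquad\|\Phi(\hat f_n-f)\|_h\le Cn^{-1/2}\log n\tag{5}$$

*has probability at least $1-2/n$. Neither $C$ nor the threshold for $n$ depends on $f$.*

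*Proof.* We first construct a net. Let $t=cn^{-\bar D}$. Choose $n^{O(1)}$ polynomials of norm one and degree at most $\bar D$ such that every other such polynomial is within $t$ of one of them on $\Omega$. If $p_{f'}$ is within $t$ of $p_0$, then $f'$ is constant on each component of $\{x\in(0,1)^d:|p_0(x)|>t\}$. The number of these components is bounded in terms of $d$ and $\bar D$. By (3), the rest of $\Omega$ has volume at most $Ct^{1/\bar D}$. Rounding the values of $f'$ on the components shows that $\mathcal T$ has a $1/n$-net $\mathcal N\subset\mathcal T$ in $L_1$ with $\log|\mathcal N|\le C\log n$.

For $f'\in\mathcal T$ put $u=\Phi(f'-f)$ and

$$\Delta(f')=\|Y-\Phi f'\|_n^2-\|Y-\Phi f\|_n^2=\frac1n\sum_i\big(u(x_i)^2-2\varepsilon_iu(x_i)\big).$$

Let $s=1/(4\sigma^2)$. Since $|u|\le2\|\phi\|_1$, Assumption A gives

$$\mathbb Ee^{-sn\Delta(f')}\le\big(\mathbb Ee^{-su(x_1)^2/2}\big)^n\le e^{-cn\|u\|_h^2}.$$

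By Markov's inequality and a union bound, with probability at least $1-1/n$,

$$\Delta(f')\ge c\|\Phi(f'-f)\|_h^2-Cn^{-1}\log n\tag{6}$$

for all $f'\in\mathcal N$. Also $n^{-1}\sum|\varepsilon_i|\le C$ with probability at least $1-1/n$. As $\|\Phi g\|_\infty\le\|\phi\|_\infty\|g\|_1$, inequality (6) then extends to all of $\mathcal T$ with a larger $C$. Combining it with (2) yields

$$c\|\Phi(\hat f_n-f)\|_h^2+\lambda_n\big(D(\hat f_n)-D(f)\big)\le Cn^{-1}\log n.$$

For large $n$ the right side is smaller than $\lambda_n$, and (5) follows. □

### 4.3. Proof of Theorem 3.1

On the event (5), $\hat f_n$ belongs to the same class $T_D$ or $T_D^*$ as $f$. Corollary 2.2 and Lemma 4.1 give

$$\|\hat f_n-f\|_1\le C(n^{-1/2}\log n)^{\gamma\theta}.$$

The complement of the event contributes at most $4/n$ to the risk. Choose $\gamma$ and $\theta$ close enough to their upper limits. □

### 4.4. Proof of Theorem 3.2

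Write $p=p_f$, $\hat p=p_{\hat f_n}$ and $D=D(f)$. Fix $a'\in(a,1/2)$ with $a'>0$, and put $\epsilon=n^{-a'}$. We work on the event (5). There $\deg\hat p\le D$, and Lemma 4.1 gives $M_K(\hat f_n-f)\le C_K\epsilon$ for every fixed $K$.

For polynomials $q$ of degree at most $D$, define

$$\Lambda_{i,\alpha}(q)=\int f\,\partial_i\big(qFx^\alpha e^{-\kappa|x|^2}\big)\,dx.$$

By Stokes' theorem, all these functionals vanish at $p$. Conversely, if they all vanish at $q$, then the compactly supported distributions $qF\,\partial_if$ are zero. Hence $q$ vanishes on $\mathcal J(f)$ and is a scalar multiple of $p$. By finite dimensionality, finitely many of the $\Lambda_{i,\alpha}$ already have common kernel $\mathbb Rp$.

The integral $\Lambda_{i,\alpha}(\hat p)$ vanishes when $f$ is replaced by $\hat f_n$. Therefore $|\Lambda_{i,\alpha}(\hat p)|\le C\epsilon$ for this finite family. Since both polynomials have norm one, $\|\hat p\pm p\|\le C\epsilon$ for one choice of sign. For large $n$ this also forces $\deg\hat p=D$.

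Let $U_t=\{x\in(0,1)^d:|p(x)|>t\}$ and $t=n^{-a}$. For large $n$, $\hat p$ has no zero in $U_t$, so $\hat f_n$ is constant on each component of $U_t$. For small $t$, each component of $U_0$ contains exactly one component of $U_t$, by semialgebraic triviality of $|p|$ over an interval $(0,t_0]$. Thus $\hat f_n$ agrees on $U_t$ with some $f'\in V(pF)$ satisfying $|f'|\le1$.

By Theorem 2.1, $M_K$ is a norm on the fixed finite-dimensional space $V(pF)$ for a suitable $K$. Consequently,

$$\|f'-f\|_1\le CM_K(f'-f)\le C\big(\epsilon+\operatorname{vol}(\Omega\setminus U_t)\big).$$

Since $\|\hat f_n-f'\|_1\le2\operatorname{vol}(\Omega\setminus U_t)$, the proof is complete. □

## 5. Proof of Theorem 2.1

Throughout this section, $\mathrm d$ is the exterior derivative, $\zeta\cdot\zeta'=\sum\zeta_j\zeta_j'$, and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. We regard $g\in V(P)$ as a $d$-dimensional chain in $\mathbb R^d\subset\mathbb C^d$, namely the sum of its oriented pieces weighted by its values. Its boundary $\partial g$ lies in $Z(P)\cap\Omega$. A $d$-cycle $\Gamma$ in $\mathbb C^d$ that avoids this set has a linking number $\operatorname{lk}(\Gamma,\partial g)$, which up to a fixed sign is the intersection number of $\Gamma$ with $g$.

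All chains are compact, have real coefficients, and are definable in the real exponential field, which is o-minimal (Wilkie, 1996). We use three standard facts about definable sets.

**(T1)** A compact definable set has a definable triangulation by a homeomorphism of class $C^1$, compatible with finitely many given definable subsets (Ohmoto and Shiota, 2017; Czapla and Pawłucki, 2018). Thus smooth forms can be integrated over our chains, and Stokes' theorem holds.

**(T2)** Given finitely many definable families of subsets of $\mathbb C^d$, their parameter set splits into finitely many definable path-connected parts with the following property. On each part there are a parameter $\pi_0$ and a continuous definable family of homeomorphisms $\Psi_\pi$ of $\mathbb C^d$, with $\Psi_{\pi_0}$ the identity, which carries the sets at $\pi_0$ onto the sets at $\pi$ (van den Dries, 1998, Chapter 9).

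**(T3)** In a definable family of sets of dimension at most $d$, the $d$-volume of each set within a ball of radius $r$ is at most $Cr^d$. This follows from the Cauchy–Crofton formula (Yomdin and Comte, 2004, Chapter 5).

### 5.1. A cycle that links the edges

Let $\deg P\le m$, $x_0\in\Omega\setminus Z(P)$ and $R\ge4\sqrt d$. Put

$$\Theta(\zeta)=P(\zeta)^de^{-\kappa\,\zeta\cdot\zeta},\qquad\delta=\tfrac12|\Theta(x_0)|,\qquad S=\{\zeta\in\mathbb C^d:|\zeta|\le R,\ |\Theta(\zeta)|\le\delta\}.$$

The compact set $S$ contains $Z(P)\cap\Omega$.

**Lemma 5.1.** *There is a $d$-cycle $\Gamma$ in $\mathbb C^d\setminus S$ such that*

$$\operatorname{lk}(\Gamma,\partial g)=g(x_0)\qquad\text{for all }g\in V(P).$$

*Its volume in $\{|\zeta|\le r\}$, counted with absolute multiplicities, is at most $Cr^d$ for all $r>0$. The constant depends only on $d$, $m$ and $\kappa$.*

*Proof.* We first show that $g(x_0)=0$ whenever $\partial g$ bounds in $S$. Suppose that $\partial g=\partial\Sigma$ for a chain $\Sigma$ in $S$. Then $g-\Sigma$ is a cycle in $\mathbb C^d$. Holomorphic $d$-forms are closed, so for every real polynomial $q$,

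$$\int g\,q\,\Theta^k\,dx=\int_\Sigma q\,\Theta^k\,\mathrm d\zeta_1\wedge\dots\wedge\mathrm d\zeta_d=O(\delta^k),\qquad k\to\infty.$$

The left side is the $k$th moment of the image of the signed measure $gq\,dx$ under $\Theta:\mathbb R^d\to\mathbb R$. The Cauchy transform of this compactly supported image therefore extends holomorphically to $\{|z|>\delta\}$, so the image is carried by $[-\delta,\delta]$. Thus $\int g\,q\,\psi(\Theta)\,dx=0$ for every continuous $\psi$ vanishing on $[-\delta,\delta]$. Since $q$ is arbitrary, $g=0$ wherever $|\Theta|>\delta$. In particular $g(x_0)=0$.

It follows that $g(x_0)$ is a linear function of the class of $\partial g$ in the reduced homology group $\widetilde H_{d-1}(S;\mathbb R)$. Extend this function linearly to the whole group. By Alexander duality, it is given by linking with a $d$-cycle in $\mathbb C^d\setminus S$. We may take this cycle to be a finite combination of affine simplices.

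It remains to make the choice uniform. Apply (T2) to the sets $S$, $\mathbb R^d$, $\Omega$, $Z(P)$ and $\{x_0\}$, with parameter $\pi=(P,x_0,R)$. On each of the finitely many parts, choose a cycle $\Gamma_0$ as above for $\pi_0$, and put $\Gamma=\Psi_\pi(\Gamma_0)$.

The map $\Psi_\pi$ is isotopic to the identity through homeomorphisms that preserve $\mathbb R^d$. Hence it preserves the orientations of $\mathbb C^d$ and $\mathbb R^d$, and it preserves linking numbers. Composition with $\Psi_\pi$ identifies the two spaces $V(P)$. So $\Gamma$ has the required linking numbers. Its coefficients are those of $\Gamma_0$, and its simplices vary in definable families. The volume bound follows from (T3). □

### 5.2. An integral formula for the linking number

We now work on open subsets of $\mathbb C^d\times\mathbb R^d$, with variables $(\zeta,x)$, and put $w=\zeta-x$. We use the calculus of weights of Andersson (2003), with $\mathrm d$ in place of $\bar\partial$.

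Adjoin to the smooth complex differential forms symbols $e_1,\dots,e_d$ of degree $-1$, which anticommute with each other and with one-forms. Calculate modulo the ideal generated by $\mathrm dw_1,\dots,\mathrm dw_d$. Let $\iota$ be the odd derivation which vanishes on forms and satisfies $\iota e_j=w_j$. Put $\mathrm de_j=0$ and

$$\nabla=\mathrm d+\iota.$$

Then $\nabla^2=0$, because the derivation $\mathrm d\iota+\iota\mathrm d$ vanishes on forms and maps $e_j$ to $\mathrm dw_j\equiv0$.

For an element $\omega$, let $[\omega]$ be the coefficient of $e_1\cdots e_d$, multiplied by $\mathrm dw_1\wedge\dots\wedge\mathrm dw_d$. This is a well defined ordinary differential form, and

$$[\nabla\omega]=\mathrm d[\omega].\tag{7}$$

Where $w\neq0$, put $s=\bar w\cdot e/|w|^2$. Then $\nabla s=1+\mathrm ds$ is invertible, since $\mathrm ds$ is nilpotent. The element $v=s(\nabla s)^{-1}$ has degree $-1$ and satisfies $\nabla v=1$ and $v^2=0$. Every term of $v$ contains at least one $e_j$. The form $[v]$ is a nonzero multiple of the Bochner–Martinelli form in $w$, which generates the cohomology of $\mathbb C^d\setminus\{0\}$ in degree $2d-1$. Gauss's formula for the linking number therefore reads

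$$\int_{\Gamma\times\partial g}[v]=c_d\operatorname{lk}(\Gamma,\partial g),\qquad c_d\ne0.\tag{8}$$

A *weight* is an element $G=1-\nabla u$, where $u$ is smooth and has degree $-1$. Weights are even and satisfy $\nabla G=0$. Products of weights are weights, because

$$(1-\nabla u)(1-\nabla u')=1-\nabla(u+u'-u\nabla u').$$

Fix a smooth function $\chi_1$ which equals one on $\{|\zeta|\le1/2\}$ and is supported in $\{|\zeta|<1\}$. Put $\chi(\zeta)=\chi_1(\zeta/R)$. For $x\in\Omega$ and $\zeta\in\operatorname{supp}\mathrm d\chi$ we have $|w|\ge R/4\geq1$, so $v$ and its derivatives are bounded there.

**Lemma 5.2.** *Let $G$ be a weight on $\{P(\zeta)\ne0\}\times\mathbb R^d$, and let $g\in V(P)$. Let $\Gamma$ be a $d$-cycle such that $P$ has no zero on $\Gamma\cap\operatorname{supp}\chi$. If $\chi[vG]$ pulls back to zero on $\Gamma\times\partial g$, then*

$$\pm c_d\operatorname{lk}(\Gamma,\partial g)=\int_{\Gamma\times g}\big(\chi[G]+\mathrm d\chi\wedge[vG]\big).\tag{9}$$

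*Proof.* Write $G=1-\nabla u$ and put

$$\tilde u=\chi u+(1-\chi)v+\mathrm d\chi\,vu.$$

This is smooth near $\Gamma\times\Omega$. From $\nabla(vu)=u-v+vG$ we obtain

$$\tilde G:=1-\nabla\tilde u=\chi G+\mathrm d\chi\,vG.$$

By (7) and Stokes' theorem, $\int_{\Gamma\times g}[\tilde G]=\pm\int_{\Gamma\times\partial g}[\tilde u]$. Near the cycle $\Gamma\times\partial g$ we have $w\neq0$ and

$$\nabla(v\tilde u)=\tilde u-v+v\tilde G=\tilde u-v+\chi vG.$$

Hence $[\tilde u]$ and $[v]$ have the same integral over this cycle. Now use (8). □

Two auxiliary weights will be used in both parts of the theorem:

$$G_\infty=1-\nabla\frac{\bar\zeta\cdot e}{1+|\zeta|^2}=\frac{1+\bar\zeta\cdot x}{1+|\zeta|^2}-\mathrm d\frac{\bar\zeta\cdot e}{1+|\zeta|^2},$$

$$G_\kappa=\exp\nabla\big(\kappa(\zeta+x)\cdot e\big)=e^{\kappa\,\zeta\cdot\zeta}e^{-\kappa|x|^2}\exp\big(\kappa(\mathrm d\zeta+\mathrm dx)\cdot e\big).$$

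The second is a weight because $\exp\nabla u=1+\nabla\big(u\sum_{k\ge0}(\nabla u)^k/(k+1)!\big)$ for $u$ of degree $-1$. The element $G_\infty^N$ is a polynomial in $x$ of degree at most $N$. Its coefficients and their first derivatives in $\zeta$ are $O(\langle\zeta\rangle^{-N})$.

### 5.3. Proof of part (i)

Put

$$H=\sum_{j=1}^de_j\int_0^1(\partial_jP)(x+tw)\,dt,\qquad A=P(x)-\mathrm dH.$$

Both are polynomials in $(\zeta,x)$ of degree at most $m$, with bounded coefficients, and $\iota H=P(\zeta)-P(x)$. Hence

$$G_P=1-\nabla\frac H{P(\zeta)}=\frac A{P(\zeta)}+\frac{\mathrm dP(\zeta)\,H}{P(\zeta)^2}$$

is a weight. The second summand has square zero, so

$$G_P^d=P(\zeta)^{-d}A^d-\mathrm d\big(P(\zeta)^{-d}\big)\,HA^{d-1}.\tag{10}$$

Let $N=dm+d+2$ and $G=G_P^dG_\infty^NG_\kappa$. Every term of (10) contains either a factor $P(x)$ or $d$ of the symbols $e_j$. Terms of the second kind are annihilated by $v$. Therefore $vG$ vanishes when $x\in Z(P)$. Lemma 5.2 applies to the cycle of Lemma 5.1, and the left side of (9) is $\pm c_d\,g(x_0)$.

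Only the terms containing $\mathrm dx=\mathrm dx_1\wedge\dots\wedge\mathrm dx_d$ contribute to the right side. By (10), they can be written as

$$e^{-\kappa|x|^2}\Big\{P(\zeta)^{-d}e^{\kappa\,\zeta\cdot\zeta}\,\omega+\mathrm d\big(P(\zeta)^{-d}\big)\wedge e^{\kappa\,\zeta\cdot\zeta}\,\omega'\Big\}\wedge\mathrm dx.$$

Here $\omega$ and $\omega'$ are smooth forms in $\zeta$, of degrees $d$ and $d-1$, which depend on $x$ and are supported in $\operatorname{supp}\chi$. Each is the sum of two parts.

- The part coming from $\chi[G]$ is a polynomial in $x$ of degree at most $K=dm+N$. Its coefficients and their first $\zeta$-derivatives are $O(\langle\zeta\rangle^{dm-N})$.
- The part coming from $\mathrm d\chi\wedge[vG]$ is supported in $R/2\le|\zeta|\le R$. It and its first $\zeta$-derivatives are $O(R^{dm-N})$, uniformly for $x\in\Omega$.

For fixed $x$, integrate the second summand by parts on the cycle $\Gamma$. The integral of the braces over $\Gamma$ becomes

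$$\int_\Gamma\Theta(\zeta)^{-1}\big(\omega-\mathrm d_\zeta\omega'-2\kappa\,(\zeta\cdot\mathrm d\zeta)\wedge\omega'\big).$$

On $\Gamma\cap\operatorname{supp}\chi$ we have $|\Theta|>\delta$. Moreover $dm+1-N=-d-1$, and the volume bound of Lemma 5.1 gives $\int_\Gamma\langle\zeta\rangle^{-d-1}\le C$, the integral being taken against volume with absolute multiplicities. We conclude that

$$g(x_0)=\int g(x)\big(Q_R(x)+\rho_R(x)\big)e^{-\kappa|x|^2}dx,\tag{11}$$

where $Q_R$ is a polynomial of degree at most $K$ and

$$\|Q_R\|\le C\delta^{-1},\qquad\sup_\Omega|\rho_R|\le C\delta^{-1}R^{-1}.$$

The constants do not depend on $P$, $x_0$ or $R$. Let $R\to\infty$, and note that $\delta\ge c|P(x_0)|^d$. This proves (i). □

For Remark 2, replace the exponent $d$ by $d+r$ in $\Theta$, in the power of $G_P$ and in the terms $dm$. The proof above is unchanged, and $Q_R$ is now divisible by $P^r$. If $g$ is a polynomial of degree at most $r$ on each piece, then

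$$\tilde g(x)=\sum_{|\alpha|\le r}\partial^\alpha g(x)\,(x_0-x)^\alpha/\alpha!$$

lies in $V(P)$ and satisfies $\tilde g(x_0)=g(x_0)$. Apply (11) to $\tilde g$. In the term containing $Q_R$, move the derivatives off $g$ by integrating by parts on each piece. No boundary terms arise, since $P^r$ divides $Q_R$. Letting $R\to\infty$ gives $|g(x_0)|\le C|P(x_0)|^{-d-r}M_{K+2r}(g)$.

### 5.4. Proof of part (ii)

Let $a_j\in\mathbb R^d$ be the gradient of $\ell_j$, and put

$$u_j=\frac{a_j\cdot e}{\ell_j(\zeta)},\qquad G_j=1-\nabla u_j=\frac{\ell_j(x)}{\ell_j(\zeta)}+\frac{\mathrm d\ell_j(\zeta)\,(a_j\cdot e)}{\ell_j(\zeta)^2}.\tag{12}$$

Let $N=d+2$, $G'=G_\infty^NG_\kappa G_1\cdots G_{m-1}$ and $G=G'G_m$. Since $\mathrm d\ell_j(\zeta)\equiv\mathrm d\ell_j(x)$ modulo the $\mathrm dw_i$, the form $[vG]$ lies in the ideal generated by $\ell_j(x)$ and $\mathrm d\ell_j(x)$, for every $j$. Each face of $\partial g$ lies in one of the hyperplanes $Z(\ell_j)$. Thus $[vG]$ satisfies the vanishing condition of Lemma 5.2.

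This time the cycle is explicit. Fix a real unit vector $\nu$, and let $\Gamma$ be the boundary of the half ball

$$\{x_0+iy+t\nu:\ y\in\mathbb R^d,\ t\ge0,\ |y|^2+t^2\le4R^2\}.$$

It meets $\Omega$ only at $x_0$, and does so transversally. Hence $\operatorname{lk}(\Gamma,\partial g)=\pm g(x_0)$. On the support of $\chi$ it coincides with the plane $L=x_0+i\mathbb R^d$. For $\zeta=x_0+iy\in L$,

$$|\ell_j(\zeta)|^2=\ell_j(x_0)^2+(a_j\cdot y)^2,\qquad|e^{\kappa\,\zeta\cdot\zeta}|\le e^{\kappa d}.$$

Because of the factor $G_\infty^N$, we may let $R\to\infty$ in (9). This gives $\pm c_d\,g(x_0)=\int_{L\times g}[G]$.

Write $I(\omega)$ for the form in $x$ obtained by integrating $[\omega]$ over $L$. Since $G=G'-\nabla(G'u_m)$, equation (7) and Stokes' theorem give

$$I(G)=I(G')\pm\mathrm d\,I(G'u_m).\tag{13}$$

There is no contribution from infinity, because the integrands and their first derivatives are $O(\langle y\rangle^{-d-1})$. The coefficients of $I(G')$ and $I(G'u_m)$ are $e^{-\kappa|x|^2}$ times polynomials of degree at most $m+N$. It suffices to bound these polynomials.

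For a set $J$ of indices, let $|a_J|$ be the volume of the parallelotope spanned by the $a_j$, $j\in J$. It bounds the coefficients of $\prod_{j\in J}(a_j\cdot e)$. Expand $G'u_m$, and let $J\subset\{1,\dots,m-1\}$ be the set of factors in which the second summand of (12) is chosen. The corresponding polynomial has norm at most

$$C\prod_{j<m,\ j\notin J}\frac1{|\ell_j(x_0)|}\int_{\mathbb R^d}\frac{|a_{J\cup\{m\}}|\,\langle y\rangle^{-N}}{|\ell_m(x_0+iy)|\prod_{j\in J}|\ell_j(x_0+iy)|^2}\,dy.$$

This is zero if the vectors $a_j$, $j\in J\cup\{m\}$, are linearly dependent. Otherwise use as coordinates $\eta_j=a_j\cdot y$ for $j\in J\cup\{m\}$, together with orthonormal coordinates $y'$ perpendicular to these vectors. The Jacobian cancels $|a_{J\cup\{m\}}|$, and $\langle y\rangle\ge c\langle(\eta_m,y')\rangle$. Now

$$\int\frac{d\eta_j}{\ell_j(x_0)^2+\eta_j^2}=\frac\pi{|\ell_j(x_0)|},\qquad\int\frac{\langle(\eta_m,y')\rangle^{-N}\,d\eta_m\,dy'}{(\ell_m(x_0)^2+\eta_m^2)^{1/2}}\le C\log\big(2+|\ell_m(x_0)|^{-1}\big).$$

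So the polynomials in $I(G'u_m)$ have norm at most

$$C\log\big(2+|\ell_m(x_0)|^{-1}\big)\prod_{j<m}|\ell_j(x_0)|^{-1}.$$

The same calculation without the index $m$ bounds $I(G')$, without the logarithm. The derivative in (13) raises the degree by at most one and changes the bound by a constant factor. This proves (ii) with $K=m+N+1$. □

## 6. A lower bound for estimating the image

We use two functions whose first moments agree, as is customary for finite mixtures (Heinrich and Kahn, 2018).

*Proof of Theorem 3.3.* Let $0<\tau<1/(2D)$ and $c_j=4^{-D}(-1)^j\binom{2D}j$. Let $x^{(1)}$ denote the first coordinate of $x$, and define on $\Omega$

$$f_0(x)=\sum_{j=0}^Dc_j1\{x^{(1)}\ge j\tau\},\qquad f_1(x)=-\sum_{j=D+1}^{2D}c_j1\{x^{(1)}\ge j\tau\}.$$

Both functions belong to $T_D^*$. Their difference $g=f_0-f_1$ vanishes for $x^{(1)}\ge2D\tau$ and equals $4^{-D}$ on the part of $\Omega$ where $x^{(1)}<\tau$. Hence $c\tau\le\|g\|_1\le C\tau$.

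We have $\sum_jc_jj^k=0$ for $0\le k<2D$. Therefore, on each line parallel to the first axis, $g$ is orthogonal to all polynomials of degree at most $2D-2$. Taylor's formula in the first variable gives

$$\|\Phi g\|_\infty\le C\tau^{2D-1}\|g\|_1\le C\tau^{2D}.$$

In the same way $M_K(g)\le C\tau^{2D}$ for every fixed $K$, which proves the assertion made after Corollary 2.2.

By the chain rule, the Kullback–Leibler divergence between the laws of the data under $f_0$ and $f_1$ is at most $n\|\Phi g\|_\infty^2/(2\sigma^2)$. This holds for every design, sequential or not. Take $\tau=c_*n^{-1/(4D)}$, with $c_*$ so small that the divergence is at most $1/2$. By Pinsker's inequality, the total variation distance is then at most $1/2$. Le Cam's two-point bound shows that every estimator has risk at least $\|g\|_1/8\ge c\,n^{-1/(4D)}$ at $f_0$ or at $f_1$. □
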